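\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Locality of $p_c$ at large girth]{A short proof of the locality of
$p_c$ for non-amenable graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Nachmias and Peres proved that a $d$-regular graph with a spectral
gap and large girth has percolation threshold close to $1/(d-1)$. We obtain a
sharper form of their estimate from one double count and Russo's formula,
without an exploration process or a concentration inequality. We also show
that a restriction on the parameters, used in their proof but absent from
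their statement, cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

In Bernoulli bond percolation on an infinite graph $G$, the edges are open
independently with probability $p$, and $p_c(G)$ is the infimum of those $p$
for which an infinite open cluster has positive probability. Among $d$-regular
graphs the smallest value of $p_c$ is $\frac{1}{d-1}$, attained by the tree
$T_d$. How much larger can $p_c$ be when $G$ has no short cycles? Benjamini,
Nachmias and Peres \cite{BNP} bounded the difference for non-amenable graphs.
This note gives a short proof of their theorem.

Graphs are simple throughout. We write $g$ for the {\em girth} of $G$, the
length of its shortest cycle, and $P$ for the transition operator of simple
random walk. The {\em bottom of the spectrum} of a regular graph $G$ is
\begin{equation}\label{gap}
\lambda_1=\inf_{0\neq f\in\ell^2(G)}
\frac{\langle f,(I-P)f\rangle}{\langle f,f\rangle}\in[0,1]\,,
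\end{equation}
and $G$ is {\em non-amenable} when $\lambda_1>0$. This forces the degree to be
at least $3$.

\begin{theorem}\label{main}
Let $G$ be a $d$-regular graph with girth $g$ and $\lambda_1>0$, and put
$r=\lceil g/2\rceil$. Then
$$ p_c(G)\leq \frac{\lambda_1^{-1/r}}{d-1}\,. $$
\end{theorem}

Linearizing the right-hand side gives the estimate of \cite[Theorem 1.1]{BNP}.

\begin{corollary}\label{linear}
In the same setting, let $L=\log(1+\lambda_1^{-2})$. Then
\begin{equation}\label{bnp}
p_c(G)\leq \frac{1}{d-1}+\frac{CL}{dg}
\end{equation}
holds with $C=3$ if $g\geq L$, and with $C=d$ in all cases.
\end{corollary}

\begin{proof}
We have $\lambda_1^{-1/r}\leq\lambda_1^{-2/g}\leq e^{L/g}$. If $g\geq L$, this
is at most $1+2L/g$, and $\frac{2}{d-1}\leq\frac3d$. If $g<L$ and $C=d$, the
right-hand side of \eqref{bnp} exceeds $1$.
\end{proof}

In the same way, $C=\frac32e^K$ works whenever $L\leq Kg$. In \cite{BNP},
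inequality \eqref{bnp} is stated with an absolute constant and no relation
between $g$ and $L$. Read literally, that statement is false.

\begin{proposition}\label{example}
For every $d\geq4$ there is a $d$-regular graph $G$ of girth $3$ with
$\lambda_1\geq 1/(11d^2)$ and $p_c(G)\geq 1/3$.
\end{proposition}

For these graphs and any fixed $C$, the right-hand side of \eqref{bnp} is
$O(d^{-1}\log d)$, so \eqref{bnp} fails for large $d$. Theorem \ref{main}, by
contrast, is sharp for them up to a constant factor.

Nothing that is proved in \cite{BNP} about \eqref{bnp} is lost here. The
argument there leads to the bound
$$ (d-1)\,p_c(G)\leq 2\big(1+8\lambda_1^{-2}\big)^{1/(r-1)}-1\,, $$
which Theorem \ref{main} improves for all $d$, $g$ and $\lambda_1$. The final
step there, from this bound to \eqref{bnp} with $C=128$, assumes that
$\frac{128L}{dg}\leq\frac{1}{d-1}$, and this implies $g\geq L$.

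The whole proof of Theorem \ref{main} is in Sections \ref{exitsec} and
\ref{mainsec}, and its only outside ingredient is Russo's formula. Proposition
\ref{example} is proved separately in Section \ref{examplesec}.

\subsection{Further discussion.}
The proof in \cite{BNP} starts from a bound on the escape probability of random
walk and extracts from it a supply of ``good'' boundary edges. It then grows a
cluster adaptively, using two independent layers of percolation, and shows by a
stopping time and the Azuma--Hoeffding inequality that the growth may continue
forever. We keep the random walk idea: Lemma \ref{exit} below combines
\cite[Lemma 2.1]{BNP} with the loop erasure in \cite[Corollary 3.1]{BNP}, and
we only shorten its proof. The rest is replaced by one observation. A finite
cluster has many open paths lying behind its closed boundary edges, whereas
each of its vertices is the end of at most one open path of length $r$ that
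starts by crossing a bridge away from the root.

Comparing the closed boundary of a cluster with its open interior goes back at
least to the bound on $p_c$ by the Cheeger constant, due to Benjamini and
Schramm \cite{BS}. Concluding from an inequality $\theta'\geq c(1-\theta)$
follows Duminil-Copin and Tassion \cite{DT}. Hermon and Hutchcroft
\cite[Section 2]{HH} also use Russo's formula, volume truncation and bridges
together, and prove an inequality of the same shape as our \eqref{diffineq}.
There the graph is transitive, and $p>p_c$ is the hypothesis rather than the
conclusion.

The theorem of \cite{BNP} was an early case of Schramm's conjecture that $p_c$
is local. It was applied by Nachmias and Peres \cite{NP}, and its exploration
argument was extended by Song, Xiang and Zhu \cite{SXZ}. The conjecture was
later proved by Hutchcroft \cite{H} under uniform exponential growth, and by
Easo and Hutchcroft \cite{EH} in general. These results require transitivity,
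which Theorem \ref{main} does not. We do not discuss the theorem of \cite{BNP}
on finite expanders.

The graphs of Proposition \ref{example} are not transitive, and this is
unavoidable. Hartarsky, Severo and Teixeira \cite[Theorem 1.7]{HST} show that
$p_c\leq C_0/d$, with $C_0$ absolute, for every transitive graph of degree $d$
and superlinear growth. This covers the range $g<L$, so for transitive graphs
\eqref{bnp} always holds with $C=\max\{3,C_0\}$.

\section{Paths leaving a finite set}\label{exitsec}

Let $G$ and $r$ be as in Theorem \ref{main}. An {\em exit path} of a vertex set
$A$ is a non-backtracking path $(x_0,\ldots,x_r)$ with $x_0\in A$ and
$x_1,\ldots,x_r\notin A$.

\begin{lemma}\label{exit}
Every finite set $A$ has at least $\lambda_1 d(d-1)^{r-1}|A|$ exit paths.
\end{lemma}

\begin{proof}
Let $(X_t)$ be simple random walk on $G$. Fix $k\geq0$ and let
$$ f(x)=\prob_x(X_t\in A\text{ for some }0\leq t\leq k)\,, $$
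so that $Pf(x)=\prob_x(X_t\in A\text{ for some }1\leq t\leq k+1)$. The function
$f$ has finite support, equals $1$ on $A$, and satisfies $0\leq f\leq Pf$ off
$A$. By \eqref{gap},
$$ \lambda_1|A|\leq\langle f,(I-P)f\rangle
\leq\sum_{x\in A}\big(1-Pf(x)\big)\,. $$
Letting $k\to\infty$ gives
\begin{equation}\label{escape}
\lambda_1|A|\leq\sum_{x\in A}\prob_x(X_t\notin A\text{ for all }t\geq1)\,.
\end{equation}

Fix $x\in A$. The non-backtracking paths starting at $x$, each joined to its
one-step extensions, form a $d$-regular tree rooted at the trivial path. Run
simple random walk on this tree from the root. The endpoint of the current path
then performs simple random walk $(X_t)$ on $G$. Let $\gamma$ be the first path
of length $r$ that is visited. By symmetry, $\gamma$ is uniform among the
$d(d-1)^{r-1}$ possibilities. The walk on the tree visits every initial segment
of $\gamma$, so if $X_t\notin A$ for all $t\geq1$, then $\gamma$ is an exit
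path. Thus the term of $x$ in \eqref{escape} is at most the number of exit
paths starting at $x$ divided by $d(d-1)^{r-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

Since $r<g$, a non-backtracking path of length $r$ has distinct vertices. Since
$2(r-1)<g$, a non-backtracking path of length $r-1$ is the unique shortest path
between its endpoints.

Put $q=\lambda_1^{-1/r}/(d-1)$. We may assume that $q<1$, and we take
$p\in[q,1)$. Fix a vertex $v$ and an integer $n\geq1$. Let $\C$ be the vertex
set of the open cluster of $v$, and let $\C_e$ be the same set when the edge
$e$ is forced to be closed. Write
$$ \theta_n(p)=\prob_p(|\C|>n)\qquad\text{and}\qquad
\chi_n(p)=\E_p\big[\,|\C|\,\mathbf{1}_{\{|\C|\leq n\}}\big]\,. $$
An edge is {\em pivotal} if changing its state alone changes whether $|\C|>n$.
This event is increasing and depends on finitely many edges, so Russo's formula
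(\cite{R}, see also \cite[Section 2.4]{G}) says that $\theta_n'(p)$ is the
expected number of pivotal edges.

Call a path $(x_0,\ldots,x_r)$ with first edge $e$ a {\em branch} if
$|\C_e|\leq n$, the path is an exit path of $\C_e$, and its other $r-1$ edges
are open. Only finitely many paths can be branches. Let $N_0$ and $N_1$ count
the branches whose first edge is closed and open, respectively. Whether a given
path is a branch does not depend on the state of its first edge, so
\begin{equation}\label{flip}
\E_pN_1=p\,\E_p[N_0+N_1]\geq p\,\E_pN_0\,.
\end{equation}

\medskip\noindent{\em First edge closed.}
Condition on $\C=A$, where $|A|\leq n$. This event is determined by the edges
touching $A$. The first edge of an exit path of $A$ is then closed. Its other
edges do not touch $A$, so they are all open with conditional probability
$p^{r-1}$, and in that case the path is a branch. By Lemma \ref{exit} and
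$p\geq q$,
\begin{equation}\label{closed}
p\,\E_pN_0\geq\lambda_1d(d-1)^{r-1}p^{r}\chi_n(p)\geq\frac{d}{d-1}\,\chi_n(p)\,.
\end{equation}

\medskip\noindent{\em First edge open.}
Let $(x_0,\ldots,x_r)$ be a branch whose first edge $e$ is open. Then
$x_r\in\C\setminus\C_e$, and $e$ is the only open edge leaving $\C_e$. Any
shortest open path from $v$ to $x_r$ must therefore step from $x_0$ to $x_1$.
It must then follow $(x_1,\ldots,x_r)$, which is open and is the unique
shortest path from $x_1$ to $x_r$. Hence the branch is determined by $x_r$, and
so $N_1\leq|\C|$.

We use this bound when $|\C|\leq n$. When $|\C|>n$, the edge $e$ is pivotal,
because $|\C_e|\leq n$. Moreover, $e$ is the first edge of at most
$(d-1)^{r-1}$ branches, since they all start at its endpoint in $\C_e$. Adding
the two cases,
\begin{equation}\label{open}
\E_pN_1\leq\chi_n(p)+(d-1)^{r-1}\theta_n'(p)\,.
\end{equation}

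\medskip
Together, \eqref{flip}, \eqref{closed} and \eqref{open} give
\begin{equation}\label{diffineq}
(d-1)^r\,\theta_n'(p)\geq\chi_n(p)\geq1-\theta_n(p)
\qquad\text{for all }p\in[q,1)\,.
\end{equation}
Integrating from $q$ to $p$ and letting $n\to\infty$, we obtain
$$ \prob_p(|\C|=\infty)\geq1-\exp\Big(-\frac{p-q}{(d-1)^r}\Big)>0
\qquad\text{for all }p\in(q,1)\,. $$
Thus $p_c(G)\leq q$. \qed

\section{Proof of Proposition \ref{example}}\label{examplesec}

Let $H$ be the complete graph on $d+1$ vertices with two disjoint edges
removed. It contains a triangle, four of its vertices have degree $d-1$, and
the others have degree $d$. Take a copy $H_a$ of $H$ for each vertex $a$ of
$T_4$. For each edge $ab$ of $T_4$, add an edge, called a {\em link}, between
$H_a$ and $H_b$, using every vertex of degree $d-1$ exactly once. The resulting
graph $G$ is $d$-regular and has girth $3$. The open links of an infinite
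cluster in $G$ form an infinite cluster in $T_4$, so
$p_c(G)\geq p_c(T_4)=1/3$.

To bound $\lambda_1$, take $f\in\ell^2(G)$ and set
$$ D=\sum_{xy\in E(G)}\big(f(x)-f(y)\big)^2=d\,\langle f,(I-P)f\rangle\,. $$
Let $F(a)$ be the mean of $f$ on $H_a$, and let $h=f-F(a)$ on $H_a$. The sum of
$(f(x)-f(y))^2$ over all unordered pairs of vertices of $H_a$ equals
$(d+1)\sum_{x\in H_a}h(x)^2$, and the two removed edges contribute at most
$2\sum_{x\in H_a}h(x)^2$ to it. Hence $\|h\|^2\leq D/(d-1)\leq D/3$.

If $xy$ is the link from $H_a$ to $H_b$, then
$F(a)-F(b)=(f(x)-f(y))-h(x)+h(y)$. The links are disjoint, so by
Cauchy--Schwarz
$$ \sum_{ab\in E(T_4)}\big(F(a)-F(b)\big)^2\leq3\big(D+\|h\|^2\big)\leq4D\,. $$
The bottom of the spectrum of $T_4$ is $1-\sqrt3/2$ (Kesten \cite{K}), so the
left-hand side is at least $(4-2\sqrt3)\|F\|^2\geq\|F\|^2/2$. Therefore
$$ \|f\|^2=(d+1)\|F\|^2+\|h\|^2\leq(8d+9)D
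\leq11d^2\,\langle f,(I-P)f\rangle\,, $$
which gives $\lambda_1\geq1/(11d^2)$. \qed

\end{document}
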